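\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

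\title{The Ibukiyama correspondence for large discrete series of $\Mp_4$\\ without nontempered $A$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishimoto proved that Siegel cusp forms of degree 2, level one and weight $\det^{j+3}\Sym_{2k-6}$, with $j$ odd, correspond to automorphic forms on $\Mp_4$ whose real component is a large discrete series representation.
We give a simpler proof, for all $k\geq3$.
It uses no nontempered $A$-packet, local or global, and no Jacobi group.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For even $j$, Ibukiyama \cite{Ib} conjectured that $S_{\det^{j+3}\Sym_{2k-6}}(\Sp_4(\Z))$ is isomorphic to a plus space of half-integral weight, and Ishimoto \cite{I1} proved it.
For odd $j$ the plus space vanishes.
Following a suggestion of Ibukiyama, Ishimoto replaced it by a space of nonholomorphic forms, recalled in Subsection \ref{spaces}, and obtained the following result.

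\begin{theorem}[{\cite[Theorem 4.1]{I2}}]\label{main}
Let $k\geq3$, and let $j\geq1$ be odd.
There is a linear isomorphism
\[
\rho: S_{\det^{j+3}\Sym_{2k-6}}(\Sp_4(\Z))\longrightarrow
\begin{cases}
\cA_{\det^{-k+\frac52}\Sym_{2k+j-3}}(\Mp_4)^{E_\psi}&(k\text{ odd}),\\
\cA_{\det^{-k-j+\frac12}\Sym_{2k+j-3}}(\Mp_4)^{E_\psi}&(k\text{ even}),
\end{cases}
\]
which sends each Hecke eigenform $F$ to a Hecke eigenform with $L(s,\rho(F))=L(s+j+k-\frac32,F,\mathrm{spin})$.
\end{theorem}

The proof in \cite{I2}, the only earlier one known to us, classifies the eigenforms in each space by examining six types of $A$-parameters.
It needs the nontempered multiplicity formulae for both groups, the tables of nontempered local packets of Gan--Ichino \cite{GI2}, the work of M{\oe}glin--Renard on real $A$-packets, and the Saito--Kurokawa lifting.
At the prime 2 it needs the representation theory of the Jacobi group from \cite{I1}.

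Our proof of Theorem \ref{main} uses none of these.
We show that a system of Hecke eigenvalues has the same multiplicity on the two sides, without determining which systems occur.
\begin{itemize}
\item If its parameter is tempered, the two conditions for automorphy are the same equation of signs.
\item If not, the functional equation forces $k=3$ and a single shape of parameter. A twisted theta lift then embeds each multiplicity space in the other.
\end{itemize}
The prime 2 is handled by a direct computation, which is the same for all primes.

Like \cite{I2}, we rely on deep theorems of Arthur \cite{Ar} and Gan--Ichino \cite{GI1}: the existence of global parameters and the \emph{tempered} multiplicity formulae.
In place of the nontempered theory we use the doubling method, which already underlies \cite{GI1,GI2}, and, for $k=3$, the nonvanishing of one quadratic twist on $\GL_2$.
No result of \cite{I2} is used.

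The sign computation in the tempered case is the one in \cite[\S8]{I2}.
Twisting a theta lift to make it nonzero is Waldspurger's method \cite{Wd}, and theta lifts are used to determine nontempered multiplicities in \cite{G1,GI2}.
Recovering local data from a functional equation is a classical device; see for instance \cite[\S4]{DS}.

Section \ref{reps} contains the local theory and the definitions.
In Section \ref{thms} we state the equality of multiplicities, in a form that also gives the companion results of \cite{I2}.
Section \ref{review} lists the global results that we quote, and Section \ref{proofs} contains the proofs.

\subsection*{Convention \& Notation}
Let $\A$ be the adeles of $\Q$, and $\psi$ the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$.
For $d\in\Q^\times$, put $\psi_d(x)=\psi(dx)$, and let $\chi_d$ be the character attached to $\Q(\sqrt d)$.
We use the same letters for local components.
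The group $\SO_5\cong\PGSp_4$ belongs to the split quadratic space $V$ of dimension 5 and discriminant 1, and $\chi_d$ is viewed as a character of it through the similitude norm.
We write $\cD_x$ for the representation of $W_\R$ induced from $(z/\bar z)^x$, and $S_n$ for the $n$-dimensional irreducible representation of $\SL_2(\C)$.
Representations of $\Mp_4$ are genuine, and their parameters are relative to $\psi$ unless stated otherwise.
Throughout, $k\geq3$ and $j\geq0$ are integers, and
\[
a=k+j-\tfrac32,\qquad b=k-\tfrac52 .
\]

\section{Representations of $\Mp_4$ and $\SO_5$}\label{reps}
\subsection{Unramified representations over $p$-adic fields}
Let $G=\Mp_4(\Q_p)$, and let $K$ be the preimage of $\Sp_4(\Z_p)$.
Put
\[
\mathbf m(A)=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix},\qquad
\mathbf n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad
\bar{\mathbf n}(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix}.
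\]
Let $N$ be the group of all $\mathbf m(A)\mathbf n(B)$ with $A$ upper triangular unipotent.
Unipotent subgroups lift canonically to $G$.
The Weil representation $\omega$ on Schwartz functions on $\Q_p^2$ satisfies
\[
\omega(\mathbf m(A),1)\Phi(x)=\chi_\psi(\det A)|\det A|^{1/2}\Phi(xA),\qquad
\omega(\mathbf n(B))\Phi(x)=\psi(xB\,{}^tx)\Phi(x),
\]
where $\chi_\psi$ is the usual Weil factor.
The Weyl element exchanging $\mathbf n$ and $\bar{\mathbf n}$ acts by a multiple of the Fourier transform with kernel $\psi(2x\,{}^ty)$.

Let $c_p\subset\Sp_4(\C)$ be the semisimple class with eigenvalues $p^{\pm s_1},p^{\pm s_2}$, where $\re s_1\geq\re s_2\geq0$.
Its centralizer is connected, so the corresponding unramified $L$-packets are singletons $\{\sigma(c_p)\}$ for $\SO_5$ and $\{\pi(c_p)\}$ for $G$.
By \cite{GS}, $\pi(c_p)$ is the Langlands quotient of the principal series $I(s_1,s_2)$ induced from $\chi_\psi\cdot(|\cdot|^{s_1}\otimes|\cdot|^{s_2})$.
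More generally, the theta correspondence matches the Langlands quotients of principal series with the same inducing characters \cite{GS}.
Since $\chi_{\psi_d}=\chi_\psi\chi_d$, this gives
\begin{equation}\label{thetap}
\theta_{\psi_d}(\sigma(c_p)\otimes\chi_d)=\pi(c_p)\qquad(d\in\Q^\times).
\end{equation}

Let $\Phi_0$ be the characteristic function of $\Z_p^2$, and $g_0$ a lift of $\mathbf m(\frac12 1_2)$.
The idempotent $E_\psi$ is the function equal to $|2|^{-2}\overline{\langle\omega(g)\Phi_0,\Phi_0\rangle}$ on $g_0Kg_0^{-1}$ and to zero elsewhere.

The next statement is the rank two case of \cite[Proposition 3.1]{I2}.
Our proof adapts the classical arguments of Satake and Gindikin--Karpelevich to the $K$-type studied in \cite{HI,SW,Su}.
A Gindikin--Karpelevich formula covering $p=2$ is also proved by Chen--Li \cite{ChL}.

\begin{proposition}\label{local}
Let $\pi$ be an irreducible representation of $G$.
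Then $\pi^{E_\psi}$ has dimension one if $\pi\cong\pi(c_p)$ for some $c_p$, and is zero otherwise.
\end{proposition}
\begin{proof}
The space $U$ of functions on $(\frac12\Z_p/\Z_p)^2$ is stable under $K$.
The $\mathbf n(B)$ with $B$ diagonal and integral act on its delta functions by distinct characters, and the Fourier transform of $\Phi_0$ is a constant function.
Hence:
\begin{equation}\label{U}
\text{$U^{N(\Z_p)}=\C\Phi_0$, and the $\omega(\bar{\mathbf n}(B))\Phi_0$ with $B$ integral span $U$.}
\end{equation}
In particular the unitary representation $U$ is irreducible.
Its dimension is $|2|^{-2}$, and $\Phi_0$ is a unit vector of $\omega(g_0)U$.
By Schur orthogonality, $\dim\pi^{E_\psi}$ equals $h(\pi):=\dim\Hom_K(U,\pi)$.

By the Iwasawa decomposition and \eqref{U}, a principal series has $h=1$ if its inducing character is $\chi_\psi$ times an unramified character, and $h=0$ otherwise.
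In the first case $U$ embeds by $\Phi\mapsto f_\Phi$, where $f_\Phi(\kappa)=\omega(\kappa)\Phi(0)$ for $\kappa\in K$.
Weyl conjugate principal series have the same constituents, so the following two claims finish the proof.

\smallskip
\emph{If $h(\pi)\neq0$, then $\pi$ is a constituent of a principal series.}
Otherwise the Bernstein decomposition gives a nonzero direct summand $M$ of the compactly induced representation $\operatorname{ind}_K^GU$ whose Jacquet module $M_N$ is zero.
There is a $K$-embedding $u\mapsto F_u$ of $U$ in $M$.
Setting $f(g)u=F_u(g)$, we get a nonzero compactly supported function $f:G\to\operatorname{End}(U)$ with
\[
f(\kappa g\kappa')=\omega(\kappa)f(g)\omega(\kappa')\quad(\kappa,\kappa'\in K),\qquad\int_Nf(gn)\,dn=0 .
\]
Choose a lift $t$ of $\mathbf m(\diag(p^{-\lambda_1},p^{-\lambda_2}))$ with $f(t)\ne0$ and $\lambda_1\geq\lambda_2\geq0$, taking $\lambda$ lexicographically maximal.
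On the Cartan double coset indexed by $\mu$, the largest entry has absolute value $p^{\mu_1}$, and the largest $2\times2$ minor has absolute value $p^{\mu_1+\mu_2}$.
Suppose that $f(tn)\neq0$.
Then the first row of $n$ is integral, by maximality of $\lambda_1$.
So is the second, by maximality of $\lambda_2$, because its entries times $p^{-\lambda_1-\lambda_2}$ are minors of $tn$.
Thus $n\in N(\Z_p)$, and the vanishing of the integral gives $f(t)\Phi_0=0$.
For integral $B$ we have $t\bar{\mathbf n}(B)t^{-1}\in K$, so $\ker f(t)$ is stable under $\bar{\mathbf n}(B)$.
Now \eqref{U} gives $f(t)=0$, a contradiction.

\smallskip
\emph{We have $h(\pi(c_p))\neq0$.}
The Langlands quotient is the image of a composite of rank one intertwining integrals, each with a parameter $z$ of positive real part.
Each of them sends $f_{\Phi_0}$ to a multiple of the analogous vector, and we compute the multiple by evaluating at $1$.
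We ignore nonzero constants.
For the short simple root, $f_{\Phi_0}$ restricts on the Siegel Levi subgroup to $\chi_\psi\circ\det$ times a spherical vector, so we get the usual factor $(1-p^{-z-1})/(1-p^{-z})$.
On the $\Mp_2$ of the long simple root, $g\mapsto\omega(g)\Phi_0(0)$ agrees with $f_{\Phi_0}$ on $K$, but transforms under the torus by $\chi_\psi|\cdot|^{1/2}$ instead of $\chi_\psi|\cdot|^{z+1}$.
With $X=p^{-z-1/2}$, the multiple is therefore
\[
\int_{\Q_p}\max(1,|y|)^{-z-\frac12}\int_{\Z_p}\psi(yx^2)\,dx\,dy
=(1-X)\sum_{l\geq0}X^lp^{\lfloor l/2\rfloor}
=\frac{1-p^{-2z-1}}{1-p^{-2z}} .
\]
Here we expanded the first factor as $(1-X)\sum_lX^l1_{|y|\leq p^l}$ and integrated over $y$ first.
Both multiples are nonzero for $\re z>0$.
\end{proof}

\subsection{Discrete series representations over the real number field}
The parameter $\cD_a\oplus\cD_b$ has component group $(\Z/2\Z)^2$.
For $\delta=\pm1$, let $\sigma^\delta$ and $\pi^\delta$ be the discrete series representations of $\SO_5(\R)$ and $\Mp_4(\R)$ with this parameter and character $(\delta,\delta)$.
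Thus $\pi^\delta=\theta_\psi(\sigma^\delta)$, the representation $\sigma^+$ is large, and $\sigma^-$ is holomorphic.
By Adams--Barbasch \cite{AB} (see \cite[\S C.2.1]{GI2}), the lowest $K$-types of $\pi^+$ and $\pi^-$ are $(a+1,-b)$ and $(b,-a-1)$.
So complex conjugation exchanges $\pi^+$ and $\pi^-$.
Each $\sigma^\delta$ is self-conjugate and is induced from the identity component.
Therefore
\begin{equation}\label{thetainf}
\theta_{\psi_d}(\sigma^\delta\otimes\chi_d)=\pi^{-\delta}\qquad(d<0).
\end{equation}

\subsection{Spaces of automorphic forms}\label{spaces}
Put
\[
\cS^\delta=\Hom_{\SO_5(\R)}\bigl(\sigma^\delta,L^2_\disc(\SO_5)^{\PGSp_4(\widehat\Z)}\bigr),\qquad
\cM^\delta=\Hom_{\Mp_4(\R)}\bigl(\pi^\delta,L^2_\disc(\Mp_4)^{E_\psi}\bigr),
\]
where $E_\psi$ is now the product of the local idempotents.
By the definitions in \cite{I2},
\begin{gather*}
\cM^+=\cA_{\det^{-k+\frac52}\Sym_{2k+j-3}}(\Mp_4)^{E_\psi},\qquad
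\cM^-=\cA_{\det^{-k-j+\frac12}\Sym_{2k+j-3}}(\Mp_4)^{E_\psi},\\
\cS^+=\cA_{\det^{-j-1}\Sym_{2j+2k-2}}(\SO_5)^{\mathrm{unr}}.
\end{gather*}
Only cusp forms contribute to these spaces, because a residual representation has no tempered real component (\cite{Wl}; for $\Mp_4$ see also Gao's description of the residual spectrum, recalled in \cite[\S6]{GI2}).

For a family $c=(c_p)_p$ of semisimple classes, put
\[
\sigma^\delta(c)=\sigma^\delta\otimes\bigotimes_p\sigma(c_p),\qquad
\pi^\delta(c)=\pi^\delta\otimes\bigotimes_p\pi(c_p),
\]
and write $m(\cdot)$ for the multiplicity in the discrete spectrum.
By Proposition \ref{local} and its classical analogue for $\SO_5$, there are orthogonal decompositions
\begin{equation}\label{dec}
\cS^\delta\cong\bigoplus_c\C^{m(\sigma^\delta(c))},\qquad
\cM^\delta\cong\bigoplus_c\C^{m(\pi^\delta(c))}.
\end{equation}
The Hecke eigenforms are the nonzero vectors lying in a single summand.
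Their $L$-function is $L(s,c)=\prod_p\det(1-c_pp^{-s})^{-1}$.
Finally, the usual adelic lift \cite[\S\S4.5, 6.3]{CL} is a Hecke equivariant isomorphism
\begin{equation}\label{siegel}
S_{\det^{j+3}\Sym_{2k-6}}(\Sp_4(\Z))\cong\cS^-,\qquad\text{with}\quad L(s+a,F,\mathrm{spin})=L(s,c).
\end{equation}

\section{Main theorems}\label{thms}
\begin{theorem}\label{mult}
Let $j$ be odd.
For every family $c$ and each sign $\delta$,
\[
m(\sigma^\delta(c))=m(\pi^{(-1)^k\delta}(c)).
\]
\end{theorem}

By \eqref{dec}, this gives an isomorphism $\cS^\delta\cong\cM^{(-1)^k\delta}$ preserving Hecke eigenforms and $L$-functions.
For $\delta=-1$ it is Theorem \ref{main}, by \eqref{siegel}.
For $\delta=+1$ it is \cite[Theorem 6.1]{I2} for odd $j$.

The next theorem is not needed for Theorem \ref{main}.
Let $\cS^-_0\subset\cS^-$ be the orthogonal complement of the Saito--Kurokawa lifts, which exist only if $k=3$ and $j$ is odd.

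\begin{theorem}\label{comp}
For all $k\geq3$ and $j\geq0$, there is an orthogonal decomposition
\[
\cS^+\cong\cS^-_0\oplus\bigl(S_{2k-4}(\SL_2(\Z))\otimes S_{2k+2j-2}(\SL_2(\Z))\bigr).
\]
It is Hecke equivariant on $\cS_0^-$.
For eigenforms $f$ and $g$, the vector $f\otimes g$ is an eigenform with $L$-function $L(s+b,f)L(s+a,g)$.
\end{theorem}

For odd $j$, Theorem \ref{mult} carries this decomposition to $\cM^{(-1)^k}$, which gives \cite[Theorems 4.2, 4.3]{I2}.
For even $j$, the right hand side is the plus space $S^+_{\det^{k-1/2}\Sym_j}(\Gamma_0(4))$ by \cite[Theorems 2.2, 2.3]{I1}, which gives the remaining case of \cite[Theorem 6.1]{I2}.

\section{Review on multiplicity formulae and theta lifts}\label{review}
An elliptic $A$-parameter is a formal sum $\phi=\bigoplus_i\phi_i\boxtimes S_{d_i}$ of distinct terms with $\sum n_id_i=4$.
Here $\phi_i$ is a self-dual cuspidal representation of $\GL_{n_i}(\A)$, symplectic for odd $d_i$ and orthogonal for even $d_i$.
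It is tempered if every $d_i$ is $1$.
Its local $L$-parameters are
\[
\varphi_{\phi_v}=\bigoplus_i\bigoplus_{l=1}^{d_i}\phi_{i,v}|\cdot|^{\frac{d_i+1}2-l}.
\]

\begin{theorem}[{\cite[Theorem 1.5.2]{Ar}, \cite[Theorems 1.1, 1.4]{GI1}}]\label{amf}
Let $\Pi$ be an irreducible representation of $\SO_5(\A)$ or $\Mp_4(\A)$.
\begin{enumerate}
\item If $m(\Pi)>0$, there is a unique elliptic $\phi$ such that $\Pi_v$ has $L$-parameter $\varphi_{\phi_v}$ for almost all $v$.
\item Suppose that $\Pi$ is related in this way to a tempered $\phi$. Then $m(\Pi)\leq1$. Equality holds if and only if every $\Pi_v$ has $L$-parameter $\varphi_{\phi_v}$, and the characters $\eta_v$ attached to the $\Pi_v$ satisfy, for all $i$,
\[
\prod_v\eta_v(x_i)=\begin{cases}1&\text{for }\SO_5,\\ \epsilon(\frac12,\phi_i)&\text{for }\Mp_4.\end{cases}
\]
Here $x_i$ acts by $-1$ on $\phi_{i,v}$ and by $1$ on the other summands.
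\end{enumerate}
\end{theorem}
The hypothesis on nonsplit orthogonal groups made in \cite{GI1} is treated in \cite{I3}.

The next theorem collects the standard consequences of the doubling method, the tower property and the Rallis inner product formula.
See \cite{LR,G2} for the local factors, \cite[Theorems 9.1, 10.1]{Y} for the global statements, and \cite[\S5]{GI2} for a summary.

\begin{theorem}\label{doubling}
Let $\Pi$ be an irreducible space of cusp forms on $\Or_5(\A)$ or $\Mp_4(\A)$.
Take theta lifts and metaplectic parameters relative to a fixed $\psi_d$.
\begin{enumerate}
\item The complete standard $L$-function $\Lambda(s,\Pi)$ is meromorphic, has no pole at $\frac12$, and satisfies the standard functional equation. At real places, and for Langlands quotients of principal series, the $L$-factors and (up to sign) the $\gamma$-factors are those of the $L$-parameter.
\item Suppose that the theta lift of $\Pi$ to $\Mp_2$ (resp.\ split $\Or_3$) is zero. Then its lift to $\Mp_4$ (resp.\ $\Or_5$) is cuspidal. This lift is nonzero if all the local lifts are nonzero and $\Lambda(\frac12,\Pi)\neq0$.
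\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 4]{Wd}, \cite{FH}}]\label{twist}
Let $\tau$ be a cuspidal representation of $\GL_2(\A)$ with trivial central character.
If $\epsilon(\frac12,\tau\otimes\chi_{d_0})=1$ for some $d_0<0$, then $L(\frac12,\tau\otimes\chi_d)\neq0$ for some $d<0$.
\end{theorem}

\section{Proofs of the theorems}\label{proofs}
\subsection{The nontempered $A$-parameters}
\begin{lemma}\label{shape}
Suppose that $\Pi=\sigma^\delta(c)$ or $\pi^\delta(c)$ occurs in the discrete spectrum with a nontempered parameter $\phi$.
Then $k=3$.
Moreover, either $j=0$ and $\phi=1\boxtimes S_4$, or
\[
\phi=\tau\boxtimes S_1\oplus1\boxtimes S_2,
\]
where $\tau$ has trivial central character, squarefree conductor, and $\tau_\infty=\cD_a$.
In the latter case, for all $d$,
\begin{equation}\label{factor}
L(s,c\otimes\chi_d)=L(s,\tau\otimes\chi_d)\,L(s+\tfrac12,\chi_d)\,L(s-\tfrac12,\chi_d)\,P(s),
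\end{equation}
where the $L$-functions are products over the primes, and $P$ is a finite product of factors $(1-\alpha p^{-s})^{-1}$.
\end{lemma}
\begin{proof}
Put $R_v(s)=\gamma(s,\Pi_v,\psi)/\gamma(s,\varphi_{\phi_v},\psi)$.
Almost all $R_v$ are $1$, and the functional equations of $\Pi$ and of the $\phi_i$ show that $\prod_vR_v$ is constant.
A zero or pole of $R_p$ would repeat along a progression $s_0+\frac{2\pi i}{\log p}\Z$.
The divisor of any other $R_v$ meets this progression in a finite set: for a prime $v$ because $\log v/\log p$ is irrational, and for $v=\infty$ because that divisor lies in a horizontal strip.
So no $R_p$ has a zero or pole, and then neither does $R_\infty$.

At $p$, the $\gamma$-factor of a Weil--Deligne representation depends only on the underlying representation $r$ of the Weil group.
In the variable $p^s$ its divisor is $\sum_\alpha([\alpha]-[p\alpha])$, where $\alpha$ runs over the Frobenius eigenvalues on the inertia invariants of $r$.
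This divisor determines the $\alpha$, as one sees by removing them in order of absolute value.
Hence for $\varphi_{\phi_p}$ the representation $r$ is unramified, with Frobenius class $c_p$.

At $\infty$, the recursion for the gamma function gives
\[
\gamma(s+2)/\gamma(s)=\text{const}\cdot\prod_\mu(s+\mu)^{-1}(s+\mu+1)^{-1},
\]
where $\mu$ runs over the four entries of the infinitesimal character.
This determines the $\mu$ in the same way.
Hence $\varphi_{\phi_\infty}$ has infinitesimal character $\{\pm a,\pm b\}$.

The central character of each $\phi_i$ is now quadratic and unramified at all primes, so it is trivial.
If $d_i>1$, then $d_i$ is even (a symplectic $\phi_i$ has $n_i\geq2$), so $\phi_i$ is orthogonal with $n_i\leq2$.
On $\GL_2$, trivial central character means symplectic.
Thus $\phi_i=1$, and $\phi$ has one of the two stated shapes.
The infinitesimal character gives $b=\frac12$ in both cases, and $a=\frac32$ in the first.
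In the second, $\tau_\infty$ is unitary and generic with infinitesimal character $\pm a$, where $a\geq\frac32$, so it is $\cD_a$.
Each $\tau_p$ is unramified or an unramified twist of the Steinberg representation.
This gives the conductor and \eqref{factor}, with $P$ coming from the Steinberg places.
\end{proof}

\subsection{Proof of Theorem \ref{mult}}
Put $\sigma=\sigma^\delta(c)$ and $\pi=\pi^{(-1)^k\delta}(c)$.
They have the same $L$-parameter at every place.
We may assume that one of them occurs in the discrete spectrum, say with parameter $\phi$.

\medskip
\noindent\textbf{The tempered case.}
By Theorem \ref{amf}, each $\phi_i$ is unramified at all primes, and $\phi_{i,\infty}$ is the sum of $r_i\in\{1,2\}$ of the representations $\cD_a,\cD_b$.
As $j$ is odd, their root numbers $i^{2a+1}$ and $i^{2b+1}$ both equal $(-1)^k$.
The component groups at the primes are trivial.
So the conditions for $m(\sigma)=1$ and for $m(\pi)=1$ are, respectively,
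\[
\delta^{r_i}=1\qquad\text{and}\qquad\bigl((-1)^k\delta\bigr)^{r_i}=(-1)^{kr_i}\qquad\text{for all }i.
\]
They are equivalent.
By Lemma \ref{shape}, this proves the theorem for $k>3$.

\medskip
\noindent\textbf{The nontempered case.}
Here $k=3$ and $\phi=\tau\boxtimes S_1\oplus1\boxtimes S_2$.
Let $Q$ be the squarefree conductor of $\tau$.
For a negative fundamental discriminant $d_0$ prime to $Q$,
\[
\epsilon(\tfrac12,\tau\otimes\chi_{d_0})=-\Bigl(\frac{d_0}{Q}\Bigr)\epsilon(\tfrac12,\tau).
\]
If $Q=1$ this is $1$, since $\epsilon(\frac12,\tau)=i^{2j+4}=-1$.
If $Q>1$ we can choose $d_0$ to make it $1$.
Theorem \ref{twist} gives a fundamental discriminant $d<0$ with $L(\frac12,\tau\otimes\chi_d)\neq0$.
As $\chi_d$ is odd, $L(0,\chi_d)L(1,\chi_d)\neq0$.
By \eqref{factor}, $L(s,c\otimes\chi_d)$ has no zero at $\frac12$, and so neither does its completion.
This completion is the $L$-function of $\sigma'=\sigma\otimes\chi_d$, and also that of $\pi$ relative to $\psi_d$.

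By \eqref{thetap} and \eqref{thetainf}, $\sigma'$ and $\pi$ correspond under $\theta_{\psi_d}$ at every place.
We check which extension of $\sigma'_v$ to $\Or_5=\SO_5\times\{\pm1\}$ takes part.
In the Schr\"odinger model on $V^2$, the element $-1\in\Or_5$ acts as $(\mathbf m(-1_2),1)\in\Mp_4$ does.
The latter acts trivially on $I(s_1,s_2)$.
On a real $K$-type $(\lambda_1,\lambda_2)$ it acts by $(-1)^{\lambda_1+\lambda_2-1}$, which for $\pi^\pm$ is $(-1)^{j+1}=1$.
So at every place the extension is trivial on $-1$.
We extend $\sigma'$ and its automorphic realizations in this way.

Take a prime $p\nmid2dQ$ with $\chi_d(p)=-1$.
The Satake parameter of $\sigma'_p$, and of $\pi_p$ relative to $\psi_d$, is $\{-p^{\pm1/2},-\alpha^{\pm1}\}$, where $p^{-1/2}<|\alpha|<p^{1/2}$ because $\tau_p$ is unitary and generic.
It does not contain $p^{1/2}$, whereas the parameter of an unramified theta lift from rank one does \cite{Ku}.
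So the lifts to rank one vanish.

Theorem \ref{doubling} now shows that \emph{every} cuspidal realization of $\sigma'$ or $\pi$ has a nonzero cuspidal theta lift.
Let $\Omega$ be the Weil representation of $\Mp_4(\A)\times\Or_5(\A)$ for $\psi_d$.
For $\iota\in\Hom(\sigma',\cA_\cusp(\SO_5))$, the theta integral is an $\Or_5(\A)$-invariant, $\Mp_4(\A)$-equivariant map $\Omega\otimes\overline{\sigma'}\to\cA_\cusp(\Mp_4)$.
The space of cusp forms is semisimple, so by Howe duality this map factors through a fixed quotient map $\Omega\otimes\overline{\sigma'}\to\pi$.
We obtain a conjugate-linear injection
\[
\Hom(\sigma',\cA_\cusp(\SO_5))\longrightarrow\Hom(\pi,\cA_\cusp(\Mp_4)).
\]
The lift from $\Mp_4$ to $\Or_5$ gives an injection in the other direction in the same way.
All discrete realizations of $\sigma'$ and $\pi$ are cuspidal, so $m(\sigma)=m(\sigma')=m(\pi)$.
This proves Theorem \ref{mult}, and with it Theorem \ref{main}. \qed

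\subsection{Proof of Theorem \ref{comp}}
A tempered parameter that is unramified at all primes and has real component $\cD_a\oplus\cD_b$ is either cuspidal on $\GL_4$, or is the sum of the representations attached to elliptic eigenforms of level one and weights $2b+1$ and $2a+1$.
The condition $\delta^{r_i}=1$ for $\SO_5$ applies for either parity of $j$.
So a parameter of the first kind contributes one line to each of $\cS^\pm$, and one of the second kind contributes one line to $\cS^+$ and nothing to $\cS^-$.

It remains to find the nontempered parts.
By Lemma \ref{shape} we may assume $k=3$.
The parameter $1\boxtimes S_4$ does not contribute: almost all local components would be trivial, so the representation would be one-dimensional by strong approximation.
By \eqref{factor}, an eigenform therefore has a nontempered parameter exactly when $L(s,c)$ has a pole at $\frac32$.
In $\cS^-$ these eigenforms are the Saito--Kurokawa lifts (\cite{Od} for even weight; in odd weight there is no pole \cite{An}).

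In $\cS^+$ there are none.
Indeed, a pole makes the representation a theta lift from $\Mp_2$ \cite[Theorem 2.2]{PS}, so $\sigma^+$ would be a quotient of the Schwartz space of $V(\R)$.
In complex orthonormal coordinates the Lie algebra acts there by $X_{il}=x_i\partial_l-x_l\partial_i$, and all the Pfaffians, such as $X_{12}X_{34}-X_{13}X_{24}+X_{14}X_{23}$, act by zero.
The associated variety of the annihilator of $\sigma^+$ would then consist of matrices of rank at most 2.
But for a large representation it is the whole nilpotent cone \cite{Vo}, which contains matrices of rank 4. \qed

\end{document}
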